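# Continuum-sites stepping-stone processes never jump: a four-particle proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly, Evans, Fleischmann, Kurtz and Zhou proved that the continuum-sites stepping-stone process has continuous paths if the collision probability of two dual particles satisfies a power-law bound at small times. We give a short proof that uses at most four particles and needs no such bound. We also give short proofs of their two theorems on Brownian migration on the circle.

## 1. Introduction

### The model

We use the setting of [DEFKZ]. Let $E$ be a Lusin space with a diffuse Radon measure $m\neq0$. Let $Z,\hat Z$ be Borel right processes on $E$ whose semigroups satisfy $P_t1=1$ and
$$\int (P_tf)\,g\,dm=\int f\,(\hat P_tg)\,dm\qquad(f,g\ge0).$$
Thus $\hat P_t$ is a positive, integral-preserving contraction of $L^1=L^1(m)$. A *density* means a probability density with respect to $m$. If $Z(0)$ has density $\psi$, then $Z(t)$ has density $\hat P_t\psi$.

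The type space is $K=\{0,1\}^{\mathbb N}$. The state space $\Xi$ consists of the probability kernels $\mu$ from $E$ to $K$, modulo $m$-null sets. It is compact and metrisable in the topology generated by the functions
$$F_{\psi,\chi}(\mu)=\int\psi(e)\,\langle\mu(e),\chi\rangle\,m(de),\qquad \psi\in L^1,\ \chi\in C(K).$$

Let $Z_1,\dots,Z_n$ be independent copies of $Z$ with initial densities $\psi_1,\dots,\psi_n$. We call these the *free paths*. Particle $i$ follows $Z_i$ and initially carries the block $\{i\}$. When living particles meet, their blocks merge and only the particle of lowest index survives. Let $\gamma_i(t)$ be the least element of the block containing $i$ at time $t$. Given the paths, choose independent types $k_j$ with laws $\mu(Z_j(t))$.

The *stepping-stone process* $X$, constructed by Evans [E1, Theorem 4.1], is the càdlàg Markov process on $\Xi$ characterised by
$$\mathbb E_\mu\prod_{i=1}^nF_{\psi_i,\chi_i}(X_t)=\mathbb E\prod_{i=1}^n\chi_i(k_{\gamma_i(t)}).\tag{1}$$

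Write $r_t(\psi,\psi')$ for the probability that two independent free paths with initial densities $\psi,\psi'$ meet by time $t$. The paths are right-continuous and almost surely start at distinct points, so
$$r_t(\psi,\psi')\to0\qquad(t\downarrow0).\tag{2}$$

### Previous results

The main general theorem of [DEFKZ], Theorem 7.2 there, answers a question left open in [E1]. It says that $X$ has continuous paths if, for some $\varepsilon>0$,
$$r_t(\psi,\psi)=O(t^\varepsilon)\quad\text{for every bounded density }\psi.\tag{H}$$
The proof applies Kolmogorov's criterion to moments of order $2q$, where $\lfloor q/3\rfloor\varepsilon>1$. The application there to Lévy processes needs order $24$. These moments are bounded by a recursive analysis of collision histories and an inclusion–exclusion cancellation.

I know of no later proof in this generality, and of no weakening of (H). For Brownian migration there are explicit constructions that use the order structure of the circle [Z] or the line [GSW].

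### What is new

**Theorem A.** *For every $\mu\in\Xi$, the process $X$ has $\mathbb P_\mu$-almost surely continuous paths. Hypothesis (H) is not needed.*

This is strictly stronger than [DEFKZ, Theorem 7.2]. For example, let $E$ be a countable disjoint union of circles. Give the $j$th circle uniform measure of mass $2^{-j}$, and run Brownian motion on it at speed $e^{j^2}$. Then $r_t(1,1)\ge c\,4^{-j}$ at $t=e^{-j^2}$, so (H) fails.

The idea is as follows. Since $m$ is diffuse, a jump of $X$ would be visible in two disjoint regions at once. For suitable test functions with disjoint supports, the dual particles meet by time $h$ with probability $o(h)$. The two regions therefore evolve almost independently over short times and cannot jump together.

Section 2 contains the whole proof. About $X$ it uses only (1), the Markov property and the càdlàg property.

Section 3 reproves the two theorems of [DEFKZ] on the circle. Those statements are not new, but the proofs avoid the duality with annihilating Brownian motions and the theta-function calculations. No lemma of [DEFKZ] is assumed anywhere.

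**Credit.** Exchanging paths at a meeting time is a classical device [KM]. Its use to separate collisions into disjoint pairs comes from [DEFKZ, Section 8]. The principle that locality excludes jumps is familiar from Dirichlet forms [FOT], although we use none of that theory.

## 2. Proof of Theorem A

A finite family of independent copies of $Z$ is jointly strong Markov [S, §15]. Hence **exchanging two free paths after their first meeting does not change the joint law of the family**.

Let $\mathcal D$ be the linear space of $\psi\in L^1$ such that $\|\hat P_h\psi-\psi\|_1=O(h)$ as $h\downarrow0$.

**Lemma 1.** *The space $\mathcal D$ is dense in $L^1$. If $\psi\in\mathcal D$, then $\psi^+,\psi^-\in\mathcal D$.*

*Proof.* Bounded, continuous, integrable functions $\theta\ge0$ span a dense subspace of $L^1$, because $m$ is Radon. For such $\theta$, put $\theta_\delta=\delta^{-1}\int_0^\delta\hat P_s\theta\,ds$. Then $\|\hat P_h\theta_\delta-\theta_\delta\|_1\le2h\|\theta\|_1/\delta$, so $\theta_\delta\in\mathcal D$. By right-continuity of $\hat Z$, we have $\theta_\delta\to\theta$ pointwise as $\delta\downarrow0$. The integrals are equal, so Scheffé's lemma gives convergence in $L^1$.

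For $\psi\in\mathcal D$, positivity gives
$$\hat P_h(\psi^+)-\psi^+\ \ge\ (\hat P_h\psi)^+-\psi^+\ \ge\ -|\hat P_h\psi-\psi|.$$
The left side has integral zero, so its $L^1$ norm is at most $2\|\hat P_h\psi-\psi\|_1$. Thus $\psi^+\in\mathcal D$, and also $\psi^-=\psi^+-\psi\in\mathcal D$. ∎

**Lemma 2.** *If $\psi,\psi'\in\mathcal D$ are densities with $\psi\psi'=0$, then $r_h(\psi,\psi')=o(h)$.*

*Proof.* Let $Z,W$ be independent free paths with initial densities $\psi,\psi'$. Put $A=\{\psi>0\}$ and
$$G=\{Z,W\text{ meet by time }h\},\qquad L=\{Z(h)\notin A\},\qquad L'=\{W(h)\in A\}.$$
Since $\psi$ vanishes off $A$, we have $\mathbb P(L)=\int_{A^c}(\hat P_h\psi-\psi)\,dm=O(h)$. Since $\psi'$ vanishes on $A$, likewise $\mathbb P(L')=O(h)$.

Exchanging $Z$ and $W$ at their first meeting shows that $\mathbb P(G\setminus L)=\mathbb P(G\cap L')$. Hence
$$r_h(\psi,\psi')=\mathbb P(G\cap L)+\mathbb P(G\cap L')=O(h).\tag{3}$$

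To improve this to $o(h)$, put $q=\mathbb P(G\mid Z)$. Take independent copies $W_1,W_2,W_3$ of $W$, independent of $Z$, and let $T_i$ be the first meeting time of $Z$ and $W_i$. By symmetry,
$$\mathbb E q^3=\mathbb P(T_1,T_2,T_3\le h)\le6\,\mathbb P(T_1\le T_2\le T_3\le h).$$
Exchange $Z$ and $W_2$ at time $T_2$. On the last event, the new $Z$ meets $W_1$ at time $T_1$, and the new $W_2$ meets $W_3$ at time $T_3$. These two pairs of paths are independent. By (2) and (3),
$$\mathbb E q^3\le6\,r_h(\psi,\psi')\,r_h(\psi',\psi')=o(h).$$
Hölder's inequality now gives
$$\mathbb P(G\cap L)=\mathbb E[q\mathbf 1_L]\le(\mathbb E q^3)^{1/3}\,\mathbb P(L)^{2/3}=o(h).$$
Reversing the roles of $Z$ and $W$ gives $\mathbb P(G\cap L')=o(h)$. Substitute both bounds into (3). ∎

**Lemma 3.** *Let $\psi,\psi'$ be as in Lemma 2, and let $\chi\in C(K)$ take values in $[0,1]$. Put $F=F_{\psi,\chi}$ and $F'=F_{\psi',\chi}$. For every $\mu$, the processes $F(X)$ and $F'(X)$ have $\mathbb P_\mu$-almost surely no common jump time.*

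*Proof.* We first note a consequence of (1). Split the indices into two groups $I,J$, and suppose that all $|\chi_i|\le1$. Running the coalescence separately in each group gives two independent systems. It also gives the same $\gamma_i(h)$ as the full system, unless free paths from different groups meet by time $h$. Hence
$$\Big|\operatorname{Cov}_\mu\Big(\prod_{i\in I}F_{\psi_i,\chi_i}(X_h),\ \prod_{j\in J}F_{\psi_j,\chi_j}(X_h)\Big)\Big|\le2\sum_{i\in I,\,j\in J}r_h(\psi_i,\psi_j).\tag{4}$$

Put $\Delta=F(X_h)-F(\mu)$ and $\Delta'=F'(X_h)-F'(\mu)$. Since $\psi$ is a density, $\Delta=F_{\psi,\,\chi-F(\mu)}(X_h)$, and similarly for $\Delta'$. So (4) applies to these increments. Also, (1) gives $\mathbb E_\mu F(X_h)=F_{\hat P_h\psi,\chi}(\mu)$. Using one, two and four particles respectively, we obtain, uniformly in $\mu$,
$$|\mathbb E_\mu\Delta|,\ |\mathbb E_\mu\Delta'|\le Ch,\tag{5}$$
$$\mathbb E_\mu\Delta'^2\le v(h):=C^2h^2+2r_h(\psi',\psi'),$$
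$$\mathbb E_\mu[\Delta^2\Delta'^2]\le v(h)\,\mathbb E_\mu\Delta^2+8r_h(\psi,\psi').\tag{6}$$
By (2), $v(h)\to0$.

Fix $T>0$ and let $h=T/n$. For $0\le j<n$, let $\Delta_j,\Delta_j'$ be the increments of $F(X),F'(X)$ over $(jh,(j+1)h]$. Telescoping, the Markov property and (5) give
$$\sum_j\mathbb E_\mu\Delta_j^2=\mathbb E_\mu F(X_T)^2-F(\mu)^2-2\sum_j\mathbb E_\mu[F(X_{jh})\Delta_j]\le1+2CT.$$
The Markov property, (6) and Lemma 2 therefore give
$$\mathbb E_\mu\sum_j\Delta_j^2\Delta_j'^2\le(1+2CT)\,v(h)+8T\,\frac{r_h(\psi,\psi')}{h}\longrightarrow0\qquad(n\to\infty).$$
By Fatou's lemma, $\liminf_n\sum_j\Delta_j^2\Delta_j'^2=0$ almost surely. The paths are càdlàg, so simultaneous jumps of sizes $a,a'\ne0$ in $(0,T]$ would make this lower limit at least $a^2a'^2$. Since $T$ is arbitrary, the lemma follows. ∎

*Proof of Theorem A.* By Lemma 1 and separability of $L^1$, there is a countable set $\mathcal D_0\subset\mathcal D$ that is dense in $L^1$. Apply Lemma 3 to the normalised positive and negative parts of its elements, whenever both are nonzero. Almost surely, for every $f\in\mathcal D_0$ and every indicator $\chi$ of a cylinder set in $K$, the processes $F_{f^+,\chi}(X)$ and $F_{f^-,\chi}(X)$ have no common jump.

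Suppose that such a path has $X_t\ne X_{t-}$. Cylinder sets determine measures, so for some such $\chi$ the bounded function
$$d(e)=\langle X_t(e)-X_{t-}(e),\chi\rangle$$
is not almost everywhere zero. Since $m$ is diffuse and $\sigma$-finite, there are disjoint sets $A,B$ of finite measure with $\int_Ad\,dm\ne0$ and $\int_Bd\,dm\ne0$.

If $f\in\mathcal D_0$ is close enough to $\mathbf 1_A-\mathbf 1_B$ in $L^1$, then $f^+$ and $f^-$ are close to $\mathbf 1_A$ and $\mathbf 1_B$, and both integrals $\int f^\pm d\,dm$ are nonzero. These integrals are the jumps of $F_{f^\pm,\chi}(X)$ at time $t$. This is a contradiction. ∎

## 3. Brownian migration on the circle

This section is independent of Section 2. Let $E=\mathbb T=\mathbb R/2\pi\mathbb Z$, with $m$ the uniform probability measure. Take infinitely many free paths $Z_i=U_i+B_i \bmod 2\pi$, where the $U_i$ are uniform, the $B_i$ are standard Brownian motions from $0$, and all are independent.

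The coalescing paths $Y_i(t)=Z_{\gamma_i(t)}(t)$ are exchangeable, as observed by Arratia (see [EMS, Lemma 2.1]). Indeed, by the strong Markov property, any finite number of them move independently until two meet, after which those two move as one. This description does not involve the labels.

Write $i\sim_tj$ if $Y_i(t)=Y_j(t)$, and let $N(t)$ be the number of blocks of this partition. Let $\mathbb F$ be the completion of $\mathbb N$ in the ultrametric $\rho(i,j)=\inf\{t:i\sim_tj\}$.

A *gauge* is a continuous nonincreasing function $f:[0,\infty)\to[0,\infty]$ that is finite on $(0,\infty)$, with $f(0)=\infty$ and $f(\infty)=0$. The capacity of a metric space $(M,d)$ is defined by
$$\operatorname{Cap}_f(M)^{-1}=\inf_\lambda\iint f(d(x,y))\,\lambda(dx)\,\lambda(dy),$$
where $\lambda$ ranges over the Borel probability measures on $M$. Let $\mathcal C$ be the middle-$\frac12$ Cantor set.

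**Theorem B** ([DEFKZ, Theorem 11.2]). *Almost surely, $\mathbb F$ is compact and has Hausdorff and packing dimension $\frac12$. There are random constants $0<K^*\le K^{**}<\infty$ such that, almost surely, for every gauge $f$,*
$$K^*\operatorname{Cap}_f(\mathcal C)\le\operatorname{Cap}_f(\mathbb F)\le K^{**}\operatorname{Cap}_f(\mathcal C).$$

Step 1 below uses the pairing argument of Evans, Morris and Sen [EMS]. Step 2 shortens the variance argument of [DEFKZ, Lemma 9.5]. Step 3 is the standard energy comparison, as in [PPS, E2].

*Proof.* **Step 1: almost surely $N(t)=O(t^{-1/2})$ as $t\downarrow0$.** Let $N_n(t)$ count the survivors among the first $n$ particles, so that $N_n(t)\uparrow N(t)$. Let $\beta>0$ be the probability that two independent real Brownian motions started $24\pi$ apart meet by time $1$. Put $c=\beta/24$. We claim that, for $s\ge0$ and real $a\ge6$,
$$\mathbb P\big(N_n(s)\le a,\ N_n(s+a^{-2})>(1-c)a\big)\le\frac2{ca}.\tag{7}$$

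Condition on the history up to time $s$. We may assume that $a/2<N_n(s)\le a$. Pair consecutive survivors around the circle. This gives at least $a/6$ pairs spanning disjoint arcs, so at least $a/12$ of these arcs have length at most $24\pi/a$.

By scaling, the free paths of each such pair meet within time $a^{-2}$ with probability at least $\beta$, independently of the other pairs. If they meet, at least one member of the pair is dead by then. The number $H$ of these pairs that meet satisfies $\mathbb EH\ge2ca$ and $\operatorname{Var}H\le\mathbb EH$. Chebyshev's inequality gives $\mathbb P(H<ca)\le4/\mathbb EH$, which proves (7).

Put $a_j=(1-c)^{-j}$ and $t_j=\sum_{i>j}a_i^{-2}$, a constant multiple of $a_j^{-2}$. For large $i$ we have $N_n(t_i)\le n\le a_i$. So if $N_n(t_j)>a_j$, the event in (7) occurs with $(s,a)=(t_i,a_i)$ for some $i>j$. Letting $n\to\infty$ gives, for large $j$,
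$$\mathbb P(N(t_j)>a_j)\le\sum_{i>j}\frac2{ca_i}.$$
This is summable in $j$. Borel–Cantelli and monotonicity of $N$ finish the step.

The closures of the blocks at time $t>0$ therefore partition $\mathbb F$ into $N(t)<\infty$ clopen sets. These have diameter at most $t$ and mutual distances greater than $t$. In particular, $\mathbb F$ is compact.

**Step 2: almost surely $\mathbb F$ carries a probability measure $\nu$ with $\nu^{\otimes2}\{\rho\le t\}=O(t^{1/2})$.** The blocks of an exchangeable partition almost surely have asymptotic frequencies [K]. Let $S(t)$ be the sum of their squares at time $t$. Any weak limit point $\nu$ of $n^{-1}\sum_{i\le n}\delta_i$ satisfies $\nu^{\otimes2}\{\rho\le t\}=S(t)$ for all $t=4^{-j}$. By exchangeability and bounded convergence,
$$\mathbb ES(t)=\mathbb P(1\sim_t2)=:p,\qquad\mathbb ES(t)^2=\mathbb P(1\sim_t2,\ 3\sim_t4).$$

Let $R=\max_{i\le4}\sup_{s\le t}|B_i(s)|$, which is independent of the $U_i$. The event $1\sim_t2$ says exactly that $Z_1,Z_2$ meet by time $t$. It forces $U_2$ to be within $2R$ of $U_1$. Thus $p\le\mathbb E[2R/\pi]=O(t^{1/2})$.

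Suppose that also $3\sim_t4$. Then either $Z_3,Z_4$ meet by time $t$, or each of them meets one of $Z_1,Z_2$ by time $t$. In the second case, $U_2,U_3,U_4$ all lie within $4R$ of $U_1$. Hence
$$\mathbb ES(t)^2\le p^2+\mathbb E[(4R/\pi)^3]=p^2+O(t^{3/2}).$$
Chebyshev's inequality gives $\mathbb P(S(t)>p+t^{1/2})=O(t^{1/2})$. Apply Borel–Cantelli along $t=4^{-j}$, and then monotonicity in $t$.

**Step 3: capacity and dimension.** Suppose that a compact metric space $(M,d)$ has the following two properties, for some $D<\infty$ and all $0<t\le1$:

- it has a partition into at most $Dt^{-1/2}$ Borel sets of diameter at most $t$;
- a fixed probability measure $\nu$ on it satisfies $\nu^{\otimes2}\{d\le t\}\le Dt^{1/2}$.

Steps 1 and 2 give these properties for $\mathbb F$, with a random $D\ge1$. They also hold for $\mathcal C$ with its natural measure, since its $j$th stage consists of $2^j$ intervals of length $4^{-j}$ separated by longer gaps.

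By the first property and Cauchy–Schwarz, every probability measure $\lambda$ satisfies $\lambda^{\otimes2}\{d\le t\}\ge D^{-1}(t\wedge1)^{1/2}$. Tonelli's theorem gives
$$\iint f(d(x,y))\,\lambda(dx)\,\lambda(dy)=\int_{(0,\infty)}\lambda^{\otimes2}\{d\le t\}\,(-df)(t).$$
With $J_f=\int_{(0,\infty)}(t\wedge1)^{1/2}\,(-df)(t)$, it follows that
$$D^{-1}J_f\le\operatorname{Cap}_f(M)^{-1}\le DJ_f$$
for every gauge. Applying this to $\mathbb F$ and to $\mathcal C$ proves the capacity comparison.

For $f(t)=t^{-\alpha}$ with $0<\alpha<\frac12$, we have $J_f<\infty$. A space carrying a probability measure of finite $\alpha$-energy has Hausdorff dimension at least $\alpha$, so $\dim_H\mathbb F\ge\frac12$. Step 1 bounds the upper box dimension by $\frac12$, and $\dim_H\le\dim_P\le\overline{\dim}_B$ completes the proof. These standard facts about dimension are in [MP, Chapters 4 and 10]. ∎

Finally, let $\Xi_\ell$ be the set of states $e\mapsto\delta_{g(e)}$ for which $g:\mathbb T\to K$ is constant on each part of a partition of $\mathbb T$ into at most $\ell$ arcs. This set is compact in $\Xi$, since every sequence has a subsequence along which the endpoints and the types converge.

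**Theorem C** ([DEFKZ, Theorem 10.2]). *For every $\mu$, $\mathbb P_\mu$-almost surely, $X_t\in\bigcup_\ell\Xi_\ell$ for all $t>0$.*

*Proof.* We first derive the fixed-time representation of Zhou [Z, Proposition 2.1]. Fix $t>0$, and consider all continuous lifts of the paths $Y_i$ to $\mathbb R$. Lifts that meet stay together. The map from their starting points to their positions at time $t$ is therefore nondecreasing, and it commutes with translation by $2\pi$. By Step 1, it takes finitely many values modulo $2\pi$.

Extend it to $x\in\mathbb R$ by taking its largest value at starting points $\le x$. This induces a map $\Phi$ from $\mathbb T$ onto the finite set of survivors' positions, with $\Phi(U_i)=Y_i(t)$. The preimage under $\Phi$ of any arc or point is an arc, possibly empty, a point or all of $\mathbb T$.

Choose types $k_j$ as in (1). Set $g(e)=k_j$ when $j$ is the survivor at $\Phi(e)$, and put $X'(e)=\delta_{g(e)}$. Almost surely $g$ is a step function and the $U_i$ are equidistributed. Hence, for continuous densities $\psi$,
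$$F_{\psi,\chi}(X')=\lim_{n\to\infty}\frac1n\sum_{i\le n}\psi(U_i)\,\chi(k_{\gamma_i(t)}).$$
Multiply such identities, take expectations and use exchangeability. This shows that $X'$ satisfies (1) for continuous densities. By Stone–Weierstrass, $X'$ has the law of $X_t$.

Thus $X_t\in\bigcup_\ell\Xi_\ell$ almost surely. Moreover, if $\mu=\delta_{g_0}\in\Xi_\ell$, then $g=g_0\circ\Phi$, so $X_t\in\Xi_\ell$ almost surely.

By the Markov property, almost surely, for every rational $s>0$ there is an $\ell$ such that $X_u\in\Xi_\ell$ for all rational $u\ge s$. Since $\Xi_\ell$ is closed and $X$ is right-continuous, this holds for all real $u\ge s$. ∎

## References

[DEFKZ] P. Donnelly, S. N. Evans, K. Fleischmann, T. G. Kurtz and X. Zhou, Continuum-sites stepping-stone models, coalescing exchangeable partitions and random trees, *Ann. Probab.* 28 (2000), 1063–1110. Numbering follows arXiv:math/9811066.

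[E1] S. N. Evans, Coalescing Markov labelled partitions and a continuous sites genetics model with infinitely many types, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997), 339–358.

[E2] S. N. Evans, Kingman's coalescent as a random metric space, in *Stochastic Models (Ottawa, 1998)*, CMS Conf. Proc. 26, 2000.

[EMS] S. N. Evans, B. Morris and A. Sen, Coalescing systems of non-Brownian particles, *Probab. Theory Related Fields* 156 (2013); arXiv:0912.0017.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 1994.

[GSW] A. Greven, R. Sun and A. Winter, Continuum space limit of the genealogies of interacting Fleming–Viot processes on $\mathbb Z$, *Electron. J. Probab.* 21 (2016); arXiv:1508.07169.

[K] J. F. C. Kingman, The coalescent, *Stochastic Process. Appl.* 13 (1982), 235–248.

[KM] S. Karlin and J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959), 1141–1164.

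[MP] P. Mörters and Y. Peres, *Brownian Motion*, Cambridge University Press, 2010.

[PPS] R. Pemantle, Y. Peres and J. W. Shapiro, The trace of spatial Brownian motion is capacity-equivalent to the unit square, *Probab. Theory Related Fields* 106 (1996), 379–399.

[S] M. Sharpe, *General Theory of Markov Processes*, Academic Press, 1988.

[Z] X. Zhou, Stepping-stone model with circular Brownian migration, *Canad. Math. Bull.* 51 (2008); arXiv:math/0509383.
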